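\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cr}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{Rm}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Galois invariants of $K_1$-groups of adic rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $p$ be a prime and let $\Lambda$ be an \emph{adic ring} \cite[1.4.1]{FK}. Thus, if $J$ is its Jacobson radical, each $\Lambda/J^m$ is finite of $p$-power order and $\Lambda=\varprojlim\Lambda/J^m$. Write $\Lambda_S=S\hat\otimes\Lambda$, and put $\tL=W(\overline{\F}_p)\hat\otimes\Lambda$, with Frobenius $\varphi$. Fukaya and Kato \cite[Rem.\ 3.4.6]{FK} expected $1-\varphi$ to be a surjective endomorphism of $K_1(\tL)$ with kernel $K_1(\Lambda)$. Izychev and Venjakob \cite{IV} found that for $\Lambda=\Z_p[G]$, with $G$ finite, the subgroup $SK_1(\Lambda)$ dies in $K_1(\tL)$. They went on to study the map
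\begin{equation}\label{eq:i}
i_*:K_1(\Lambda_{S^\Delta})\longrightarrow K_1(\Lambda_S)^\Delta
\end{equation}
for a Galois group $\Delta$ acting on a $p$-adic ring of integers $S$. Their main theorem \cite[Thm.\ 2.45]{IV} expresses its kernel and cokernel through $SK_1$, provided that $\Lambda=\Z_p[G]$, that $S$ is tamely ramified and that $S^\Delta$ is unramified.

Here we treat all adic rings and allow wild ramification. First, for every adic ring the sequence
\[
1\to B(\Lambda)\to K_1(\Lambda)\to K_1(\tL)\xrightarrow{1-\varphi}K_1(\tL)\to1
\]
is exact, where $B(\Lambda)$ is the inverse limit of the $\varphi$-coinvariants of the groups $K_2(W(\overline{\F}_p)\otimes\Lambda/J^m)$; see Theorem \ref{th:FK}. So injectivity is the only part of the expectation of Fukaya and Kato that can fail.

Secondly, we determine the adic rings for which ramification creates no obstruction (Theorem \ref{th:wild}). For odd $p$ the answer is the following. The map \eqref{eq:i} is bijective for all complete Noetherian local rings $S\supseteq\Z_p$ with residue field algebraic over $\F_p$, and all finite groups $\Delta$ acting trivially on that field, \emph{if and only if
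\[
\Lambda/[\Lambda,\Lambda]\quad\text{is torsion free.}
\]}%
If $\Lambda$ is a finitely generated $\Z_p$-module, the equivalence persists when $S$ runs through discrete valuation rings only. Without this finiteness it does not (Proposition \ref{prop:plane}). For $p=2$, and over ramified base rings, the criterion contains a second condition, which cannot be dropped (Example \ref{ex:twist}).

Together these results give the kernel and cokernel of \eqref{eq:i} in terms of $K_2$ (Theorem \ref{th:main}). The description holds for tame extensions with no hypothesis on $\Lambda$, and for wild extensions whenever $\Lambda$ satisfies the criterion. The ramification of $S^\Delta$ is unrestricted. Iwasawa algebras of compact $p$-adic Lie groups satisfy the criterion at every prime.

The earlier descent theorems of this kind that we know of concern group rings and Iwasawa algebras, and treat $\mathrm{Det}$ and $SK_1$ separately. Taylor's fixed point theorem for determinants \cite{Ta} was extended to rings with a Frobenius lift and surjective trace in \cite{CPT1}, and to Iwasawa algebras in \cite{BV,IV}. Snaith \cite{Sn} allowed wild ramification for a special class of $2$-groups. For $SK_1$ see \cite{Ol,CPT2}. These works rest on the group logarithm, which is not available for a general adic ring.

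We therefore work with $K_1$ as a whole, and borrow several ideas. The unramified case for finite rings is a routine application of trace methods \cite{DGM,GH1}. Unit groups are viewed as algebraic groups, as in \cite[\S3.4]{FK} and \cite{GJJ}. Our logarithmic derivatives are the ghost components of non-commutative Witt vectors \cite{He1,DKNP}. The key step, Proposition \ref{prop:theta}, puts Galois equivariant coordinates on a relative $K_1$-group. It replaces the exponential map, which serves this purpose for $\Z_p[[\mathcal G]]$ in \cite{SV} but diverges over highly ramified rings.

Section 1 deals with finite rings and all $K_n$. Section 2 contains the main results. Section 3 applies them to Iwasawa algebras and gives the two counterexamples.

\medskip
\noindent\textbf{Notation.} We work over the ring of integers $O$ of a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$, absolute ramification index $e$ and residue field $k_0$. For $k/k_0$ algebraic put $O_k=W(k)\otimes_{W(k_0)}O$. Put $\tO=O_{\bar k}$, where $\bar k=\overline{\F}_p$, and let $\varphi$ be the Frobenius of $\tO/O$. As in \cite{IV}, $k$ is \emph{$p$-closed} if it has no extension of degree $p$.

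A \emph{coefficient ring} is a commutative complete Noetherian local $O$-algebra $(S,\m)$ of characteristic $0$ whose residue field $k$ is algebraic over $k_0$. It contains $O_k$ canonically. Its fixed ring under a finite group of $O$-automorphisms is again a coefficient ring. For a compact $O$-module $M$ put $M_S=S\hat\otimes_OM$ and $\tilde M=M_{\tO}$. The functor $M\mapsto M_S$ is right exact and commutes with products, and $M_S$ is pseudocompact, hence $\m$-adically complete \cite{Br}. A torsion free $M$ is a product of copies of $O$.

\section{The case of finite rings.}

In this section we establish the following result, from which the tame case will follow by a passage to the limit.

\begin{Th}\label{th:fin}
Let $A$ be an $O$-algebra of finite cardinality and let $n\ge1$.
\begin{enumerate}
\item[(i)] There is a natural exact sequence of finite groups
\[0\to K_{n+1}(\tilde A)_\varphi\to K_n(A)\to K_n(\tilde A)^\varphi\to0,\]
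whose first term is a $p$-group.
\item[(ii)] Let $k/k_0$ have finite degree $f$ and Galois group $\Gamma$. Then the group $Y=K_{n+1}(\tilde A)^{\varphi^f}$ is finite, and there is a natural exact sequence
\[0\to\rH^1(\Gamma,Y)\to K_n(A)\to K_n(A_{O_k})^\Gamma\to\rH^2(\Gamma,Y)\to0,\]
whose outer terms are $p$-groups.
\item[(iii)] If $k$ is $p$-closed, then $K_n(A_{O_k})\to K_n(\tilde A)$ is injective.
\item[(iv)] Let the coefficient rings $R\subseteq S$ be discrete valuation rings, and let $S/R$ be totally and tamely ramified with Galois group $\Delta$. Then $K_n(A_R)\cong K_n(A_S)^\Delta$.
\end{enumerate}
\end{Th}

\begin{proof}
For each discrete valuation ring $S$ occurring here, the radical $\mathfrak j$ of $A_S$ is nilpotent, and $A_S/\mathfrak j$ is a product of matrix rings over algebraic extensions of $\F_p$. The groups $K_n(A_S,\mathfrak j)$ are $p$-primary \cite[Thm.\ A]{GH2}, and the groups $K_n(A_S/\mathfrak j)$ are torsion prime to $p$ \cite{Qu}. Hence
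\begin{equation}\label{eq:split}
K_n(A_S)=K_n(A_S,\mathfrak j)\oplus K_n(A_S/\mathfrak j).
\end{equation}

(i) Choose $m$ with $p^mA=0$, so that $\tilde A=W_m(\bar k)\otimes_{W_m(k_0)}A$. We have
\[THH(\tilde A)\simeq THH(W_m(\bar k))\otimes_{THH(W_m(k_0))}THH(A).\]
By \'etale base change \cite[Prop.\ 3.2.1]{GH1} and a filtered colimit, this gives
\[THH_*(\tilde A)=W_m(\bar k)\otimes_{W_m(k_0)}THH_*(A).\]
The sequence of flat $W_m(k_0)$-modules
\[0\to W_m(k_0)\to W_m(\bar k)\xrightarrow{1-\varphi}W_m(\bar k)\to0\]
is exact. Therefore $THH(A)\simeq THH(\tilde A)^{h\Z}$, where $\Z$ acts through $\varphi$. This is a finite limit of cyclotomic spectra, and $TC$ is an exact functor \cite{NS}, so $TC(A)\simeq TC(\tilde A)^{h\Z}$. The same holds for $A/\mathfrak j$, where $\mathfrak j$ is now the radical of $A$. Relative $K$-theory and relative $TC$ agree for nilpotent ideals \cite[Thm.\ 7.0.0.2]{DGM}. Hence $K(A,\mathfrak j)\simeq K(\tilde A,\tilde{\mathfrak j})^{h\Z}$.

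By \cite{Qu} and Morita invariance, $1-\varphi$ is surjective on $K_n(\tilde A/\tilde{\mathfrak j})$ with kernel $K_n(A/\mathfrak j)$, for all $n\geq1$. The five lemma now gives $K_n(A)\cong\pi_n(K(\tilde A)^{h\Z})$, which yields the sequence. Its first term is $p$-primary by \eqref{eq:split}, and $K_n(A)$ is finite by Kuku's theorem \cite[Prop.\ IV.1.16]{We}.

(ii) Put $X=K_{n+1}(\tilde A)$. Part (i) over $O_k$ shows that $Y$ is finite, and it gives an exact sequence
\[0\to\rH^1(f\Z,X)^\Gamma\to K_n(A_{O_k})^\Gamma\to K_n(\tilde A)^\varphi.\]
The sequence in (i) maps to this one, by restriction on the left and by the identity on the right. So $K_n(A)\to K_n(A_{O_k})^\Gamma$ has the same kernel and cokernel as the map of $p$-groups $\rH^1(\Z,X)\to\rH^1(f\Z,X)^\Gamma$. Since $\rH^2(\Z,X)=0$, the inflation--restriction sequence identifies them as stated.

(iii) The finite extensions of $k$ have degree prime to $p$. So the transfer gives injectivity on the first summand of \eqref{eq:split}, and \cite{Qu} gives it on the second.

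(iv) The second summand of \eqref{eq:split} is the same for $R$ and $S$, and $\Delta$ acts trivially on it. For a uniformizer $\pi$ of $S$, the bimodule $S\otimes_RS=S[X]/\prod_\sigma(X-\sigma\pi)$ has a filtration with quotients $S[X]/(X-\sigma\pi)$. By additivity $i_*\circ\mathrm{trf}=\sum_\sigma\sigma$, while $\mathrm{trf}\circ i_*=|\Delta|$. As $|\Delta|$ is invertible on the first summand, the claim follows.
\end{proof}

\section{The case of adic rings.}

From now on $\Lambda$ is an adic $O$-algebra with radical $J$. We begin with three general facts.

If $I$ is an ideal in the radical of a ring $A$, then by Vaserstein and Swan \cite[Thm.\ 1.15]{Ol}
\begin{equation}\label{eq:V}
K_1(A,I)=(1+I)/V(A,I).
\end{equation}
Here $V(A,I)$ is generated by the elements $\langle a,b\rangle=(1+ab)(1+ba)^{-1}$ with $a,b\in A$ and one of them in $I$.

Let $\nabla$ be a derivation of $A$ and let $\tau$ be a \emph{trace}, that is, an additive map with $\tau(ab)=\tau(ba)$. The \emph{logarithmic derivative}
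\[\delta(u)=\tau(\operatorname{tr}(u^{-1}\nabla u))\]
is a homomorphism from $GL(A)$ to an abelian group. It therefore factors through $K_1(A)$ and kills every $\langle a,b\rangle$. In a graded ring we take the Euler derivation, which is multiplication by $n$ in degree $n$.

Write $\Lambda/J=\prod M_{n_i}(k_i)$ and put $\Sigma=\prod M_{n_i}(O_{k_i})$. This algebra is separable and free over $O$. So the projection $\Sigma\to\Lambda/J$ lifts to a homomorphism $\Sigma\to\Lambda$, which we fix.

\subsection{The unramified part.}

Define the pro-$p$-group
\[B(\Lambda)=\varprojlim_m K_2(\tO\otimes_O\Lambda/J^m)_\varphi .\]

\begin{Th}\label{th:FK}
For every adic $O$-algebra $\Lambda$ there is an exact sequence
\[1\to B(\Lambda)\to K_1(\Lambda)\to K_1(\tL)\xrightarrow{1-\varphi}K_1(\tL)\to1.\]
\end{Th}

Since $\tL$ is not compact, we have to justify the passage to the limit. We use the following lemma.

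\begin{Le}\label{le:free}
Let $S$ be a discrete valuation ring of characteristic $0$, and let $F^\circ=\bigoplus_{n\ge0}F_n$ be a graded $S$-algebra with homogeneous generators $\xi_1,\dots,\xi_r$. Assume that $F^\circ/[F^\circ,F^\circ]$ is torsion free in positive degrees. Put $F=\prod F_n$ and $F_+=\prod_{n>0}F_n$, and form $\delta$ with the degreewise projection $\tau$ onto the commutator quotient. Let $0\ne\lambda\in S$. Then every $u\in1+\lambda F_+$ with $\delta(u)=0$ can be written as
\[u=\langle\xi_1,\lambda c_1\rangle\cdots\langle\xi_r,\lambda c_r\rangle,\qquad c_i\in F,\]
with $c_i\in F_+$ if $\deg\xi_i=0$. In particular, $V(F,F_+)$ is the kernel of $\delta$ on $1+F_+$.
\end{Le}

\begin{proof}
The identity $[aa',b]=[a,a'b]+[a',ba]$ shows that $[F^\circ,F^\circ]=\sum[\xi_i,F^\circ]$. Suppose that a product $g$ of the required form agrees with $u$ in degrees $<n$, where $n\geq1$. The component of degree $n$ of $g^{-1}u$ is $\lambda z$ with $z\in F_n$, and $\delta(g^{-1}u)=0$ gives $n\lambda\tau(z)=0$. Hence $z=\sum[\xi_i,c_i']$ with $c_i'$ of degree $n-\deg\xi_i$. Replacing $c_i$ by $c_i+c_i'$ makes $g$ agree with $u$ in degree $n$ as well. This process converges.
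\end{proof}

\begin{Prop}\label{prop:cont}
If $S=O_k$ with $k$ finite or $p$-closed, then
\[K_1(\Lambda_S)\cong\varprojlim_mK_1((\Lambda/J^m)_S).\]
\end{Prop}

\begin{proof}
For finite $k$ this is \cite[Prop.\ 1.5.1]{FK}, so let $k$ be $p$-closed. As $K_2((\Lambda/J)_S)=0$, it suffices to treat the groups relative to $J_S$. The groups $V$ in \eqref{eq:V} have surjective transition maps. So we only have to show that $V(\Lambda_S,J_S)$ is closed.

Let $F^\circ$ be the free product over $O$ of $\Sigma$, in degree $0$, with the free algebra on $y_1,\dots,y_d$, in degree $1$. Put $U=\bigoplus Oy_j$. In degree $n>0$ the commutator quotient of $F^\circ$ is $(\Sigma\otimes U)^{\otimes n}$ modulo cyclic permutations, which is a free module. So Lemma \ref{le:free} applies to $F_S$ and to $\tilde F$. Sending the $y_j$ to lifts of generators of $J/J^2$ gives surjections $F\to\Lambda$ and $F_+\to J$. The finite ring $F^{(m)}=F/(\varpi^mF+\prod_{n\ge m}F_n)$ maps onto $\Lambda/J^m$.

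For a finite $O$-algebra $A$, Witt coordinates identify $\tilde A$ functorially with the $\bar k$-points of a ring variety over $k_0$, whose underlying variety is an affine space \cite{Gr}. The group $G_m=V(\tilde F^{(m)},\tilde F^{(m)}_+)$ is generated by the image of an irreducible variety, and this image contains $1$. Hence $G_m$ is a closed subgroup of $1+\tilde F_+^{(m)}$ \cite[Prop.\ 2.2]{Bo}. As an abstract group it is a locally finite $p$-group.

Let $u$ lie in the closure of $V(\Lambda_S,J_S)$, and let $X_m\subseteq G_m$ be the preimage of $u$ modulo $J^m$. This is a coset of a closed subgroup. The images of the $X_{m'}$ in $X_m$, for $m'\ge m$, form a descending chain of closed cosets, so they stabilize at a coset $X_m'$. The maps $X'_{m+1}\to X'_m$ are surjective and commute with $\mathrm{Gal}(\bar k/k)$, and $X_1'$ is a point.

The fibre above a Galois fixed point is a stable coset, and it contains a fixed point. Indeed, for $x$ in the fibre, $\gamma\mapsto x^{-1}\gamma(x)$ is a cocycle of a finite group of order prime to $p$ with values in a finite $p$-group, and so it is a coboundary. We thus obtain a Galois fixed element $v\in\varprojlim X_m'$. It lies in $1+F_{S,+}$ and maps to $u$, and $\delta(v)=0$ by continuity. Lemma \ref{le:free} gives $v\in V(F_S,F_{S,+})$, whence $u\in V(\Lambda_S,J_S)$.
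\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FK}]
Apply Theorem \ref{th:fin}(i) to the rings $A_m=\Lambda/J^m$. All terms are finite, so the inverse limit is exact. With Proposition \ref{prop:cont} this gives everything except the surjectivity of $1-\varphi$. By Lang's theorem, $u\mapsto u\varphi(u)^{-1}$ is surjective with finite fibres on the connected algebraic group $\tilde A_m^\times$. It is therefore surjective on $\tL^\times$, which maps onto $K_1(\tL)$.
\end{proof}

\subsection{The ramified part.}

Put
\[H=H(\Lambda)=\Lambda/[\Lambda,\Lambda],\qquad D(\Lambda)=\operatorname{coker}\big(K_2(\tL)\to K_2(\tL/\varpi\tL)\big).\]

\begin{Th}\label{th:wild}
Consider the following conditions on an adic $O$-algebra $\Lambda$.
\begin{enumerate}
\item[(a)] $H(\Lambda)$ and $D(\Lambda)$ are torsion free.
\item[(b)] The map $i_*:K_1(\Lambda_{S^\Delta})\to K_1(\Lambda_S)^\Delta$ is bijective for every coefficient ring $S$ and every finite group $\Delta$ of $O$-automorphisms of $S$ acting trivially on the residue field.
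\item[(c)] The same holds whenever $S$ is a discrete valuation ring.
\end{enumerate}
Then (a) and (b) are equivalent. If $\Lambda$ is a finitely generated $O$-module, they are also equivalent to (c). If $e<p-1$, then (a) holds as soon as $H(\Lambda)$ is torsion free.
\end{Th}

The proof takes three steps.

\subsubsection{Step 1. Coordinates on the relative $K_1$-group.}

Let $x_1,\dots,x_d$ generate $\Lambda$ as a topological $O$-algebra. The compact module $\sum[x_i,\Lambda]$ contains $[a,b]$ whenever $a$ is a polynomial in the $x_i$, so it equals $[\Lambda,\Lambda]$. Thus $H$ is compact, and for each coefficient ring $S$ the trace $\tau:\Lambda_S\to H_S$ is surjective with kernel $\sum[x_i,\Lambda_S]$.

In Steps 1 and 2 we assume that $H$ is torsion free. Then $H_S$ is a product of copies of $S$, and $\tau$ has a continuous $O$-linear section $s:H\to\Lambda$. We extend $s$ linearly to every $S$, and we put $P_S=K_1(\Lambda_S,\m\Lambda_S)$.

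\begin{Prop}\label{prop:theta}
The map
\[\theta:\m H_S\to P_S,\qquad h\mapsto[1+s(h)],\]
is a bijection, natural in $S$. If $\mathfrak a\subseteq\m$ is an ideal, $u\in1+\mathfrak a\Lambda_S$ and $[u]=\theta(h)$, then
\begin{equation}\label{eq:lead}
h\equiv\tau(u-1)\pmod{\mathfrak a^2H_S}.
\end{equation}
\end{Prop}

\begin{proof}
For $h\in\m H_S$ and $b=(b_i)\in\m\Lambda_S^d$ put
\[\Theta(h,b)=(1+s(h))\langle x_1,b_1\rangle\cdots\langle x_d,b_d\rangle .\]
If $(h^*,b^*)$ vanishes modulo an ideal $\mathfrak c\subseteq\m$, then
\[\Theta(h+h^*,b+b^*)\equiv\Theta(h,b)+s(h^*)+\sum[x_i,b_i^*]\pmod{\mathfrak c\m\Lambda_S}.\]
Every element of $\mathfrak c\Lambda_S$ has the form $s(h^*)+\sum[x_i,b_i^*]$ for such a pair. Taking $\mathfrak c=\mathfrak a,\mathfrak a\m,\mathfrak a\m^2,\dots$ in turn, we obtain:
\begin{itemize}
\item[$(*)$] If $u\equiv\Theta(h,b)$ modulo $\mathfrak a\Lambda_S$, then $u=\Theta(h',b')$ for some pair $(h',b')$ congruent to $(h,b)$ modulo $\mathfrak a$.
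\end{itemize}
The case $(h,b)=0$ shows that $\theta$ is surjective. It also gives \eqref{eq:lead}, once $\theta$ is known to be injective.

To prove injectivity we may divide $\Lambda$ by the closed two-sided ideal $\{r:\tau(r\Lambda)=0\}$. This does not change $H$, and it makes $\Lambda$ torsion free. Choose a surjection $T=O_k[[t_1,\dots,t_r]]\to S$ which maps $\mathfrak n=(t_1,\dots,t_r)$ onto $\m$, and let $\mathfrak b$ be the kernel of $\mathfrak n\to\m$. As $\Lambda$ is a product of copies of $O$, the kernel of $\mathfrak n\Lambda_T\to\m\Lambda_S$ is $\mathfrak b\Lambda_T$.

Suppose that $\theta(h)=\theta(h')$, and lift $h,h'$ to elements of $\mathfrak nH_T$ with the same names. The group $V(\Lambda_T,\mathfrak n\Lambda_T)$ maps onto $V(\Lambda_S,\m\Lambda_S)$. So it contains an element $v$ with
\[(1+s(h))v\equiv\Theta(h',0)\pmod{\mathfrak b\Lambda_T}.\]
By $(*)$ over $T$ we have $(1+s(h))v=\Theta(h'',b)$ with $h''\equiv h'$ modulo $\mathfrak bH_T$. Now take the logarithmic derivative for the total degree in the $t_j$. It gives $\delta(1+s(h))=\delta(1+s(h''))$. If $h''-h$ had a nonzero lowest homogeneous part $y$, of degree $n\geq 1$, then $(1+s(h))^{-1}(1+s(h''))$ would begin with $1+s(y)$, and we would get $ny=0$. This is impossible, as $H_T$ is torsion free. Hence $h=h''$, and $h,h'$ have the same image in $H_S$.
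\end{proof}

\subsubsection{Step 2. The obstruction to descent.}

The ring $\Lambda_S/\m\Lambda_S=\Lambda_{O_k}/\varpi$ depends only on $k$, and we have the exact sequence
\begin{equation}\label{eq:les}
K_2(\Lambda_{O_k}/\varpi)\to P_S\to K_1(\Lambda_S)\to K_1(\Lambda_{O_k}/\varpi)\to1.
\end{equation}
Let $D_k\subseteq P_{O_k}$ be the image of the first map for $S=O_k$. By Proposition \ref{prop:theta}, an inclusion of coefficient rings induces an injection of the groups $P$. By naturality, the image of the first map in \eqref{eq:les} is therefore $D_k$ for \emph{every} $S$ with residue field $k$. For the same reason $D_k\subseteq D_{\bar k}\cong D(\Lambda)$.

\begin{Prop}\label{prop:obs}
For $S$ and $\Delta$ as in (b), the map $i_*$ is injective, and
\[\operatorname{coker}i_*\cong\ker\big(\operatorname{Hom}(\Delta,D_k)\to\rH^1(\Delta,P_S)\big).\]
\end{Prop}

\begin{proof}
The ring $R=S^\Delta$ contains $O_k$. As a $\Delta$-module $\m H_S$ is a product of copies of $\m$, so Proposition \ref{prop:theta} gives $P_S^\Delta=P_R$. By \eqref{eq:les} for $R$ and $S$, the map $i_*$ has the same kernel and cokernel as $P_R/D_k\to(P_S/D_k)^\Delta$. Now use the cohomology sequence of $1\to D_k\to P_S\to P_S/D_k\to1$, in which $\Delta$ acts trivially on $D_k$.
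\end{proof}

This proves that (a) implies (b). The last assertion of Theorem \ref{th:wild} follows from part (i) of the next lemma. Part (ii) makes (a) explicit for $O=\Z_2$.

\begin{Le}\label{le:tors}
(i) The torsion subgroup of $P_{\tO}$ is $p$-primary, and it is trivial if $e<p-1$.

(ii) Let $p=2$ and $e=1$. Let $\varepsilon_1,\dots,\varepsilon_l\in\tL$ be idempotents lifting one primitive idempotent from each simple factor of $\tL/\tilde J$. Then $D(\Lambda)$ is torsion free if and only if the units $1-2\varepsilon_i$ are $\F_2$-linearly independent in $K_1(\tL)$.
\end{Le}

\begin{proof}
(i) A nontrivial class is represented by $u=1+\varpi^ny$ with $n\geq1$ and $\tau(y)\notin\varpi\tilde H$. Let $\ell$ be a prime. If $\ell\ne p$, or if $\ell=p$ and $pn>n+e$, then $u^\ell\in1+\ell\varpi^n(y+\varpi\tL)$. So $[u]^\ell\neq1$ by \eqref{eq:lead}.

(ii) It suffices to show that the $1-2\varepsilon_i$ form an $\F_2$-basis of the torsion subgroup of $P_{\tO}$. They have square $1$. They are independent by \eqref{eq:lead}, because the $\tau(\varepsilon_i)$ form a basis of $\tilde H/\tau(\tilde J)=\bar k^l$.

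The computation in (i) shows that the image $P'$ of $1+4\tL$ is torsion free. If $[1+2y]$ is torsion, its square $[1+4(y+y^2)]$ is therefore trivial. By \eqref{eq:lead}, $\tau(y)$ is then fixed by the additive endomorphism $\phi$ of $\tilde H/2$ induced by squaring. On $\bar k^l$ the fixed points of $\phi$ are the sums of the $\tau(\varepsilon_i)$. After multiplying by some of the $1-2\varepsilon_i$, we may thus assume that $\tau(y)\in\tau(\tilde J)$. There $\phi$ is topologically nilpotent, so $\tau(y)\in2\tilde H$. Hence $[1+2y]$ lies in $P'$ and is trivial.
\end{proof}

\subsubsection{Step 3. Torsion destroys descent.}

The remaining implications of Theorem \ref{th:wild} follow from the next three statements.

\begin{Le}
If $H$ has torsion, then (b) fails.
\end{Le}

\begin{proof}
Let $\Delta$ have order $p$, put $N=O[\Delta]/(\sum_\sigma\sigma)$, and let $S=O\oplus N$ with $N^2=0$. Then $S^\Delta=O$, and \eqref{eq:V} gives $K_1(\Lambda_S)=K_1(\Lambda)\oplus(N\otimes H)$. The nonzero $\F_p[\Delta]$-module $N\otimes H[\varpi]$ has nonzero invariants.
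\end{proof}

\begin{Le}\label{le:D}
If $H$ is torsion free and $D(\Lambda)$ has torsion, then (c) fails.
\end{Le}

\begin{proof}
We adapt an approximation argument going back to Tate; compare \cite{CG}. Let $R$ be a discrete valuation ring, finite over $\tO$, which contains a primitive $p$th root of unity $\zeta$ and whose uniformizer $c$ satisfies $c^3\mid\varpi$. With $\lambda=\zeta-1$ write
\[\lambda^{-p}\big((1+\lambda X)^p-1\big)=X^p+a_{p-1}X^{p-1}+\dots+a_1X.\]
Here $a_i\in R$ and $a_1$ is a unit. Choose $\alpha$ at which this polynomial takes the value $1/c$. Then $\beta=1/\alpha$ satisfies the Eisenstein equation $\beta^p-c\sum a_i\beta^{p-i}-c=0$. So $S=R[\beta]$ is the ring of integers of a totally ramified Kummer extension, with group $\Delta$ of order $p$. The element $\gamma=\beta/(ca_1)\in c^{-1}S$ has trace $1$.

Let $f(\sigma)=\theta(h_\sigma)$ be a cocycle of $\Delta$ in $P_S$ with $h_\sigma\in c^nH_S$, where $n\ge3$. By \eqref{eq:lead} we have $h_{\rho\sigma}\equiv h_\rho+\rho h_\sigma$ modulo $c^{2n}$. Hence $g=\sum_\sigma\sigma(\gamma)h_\sigma$ lies in $c^{n-1}H_S$ and satisfies $\rho g\equiv g-h_\rho$ modulo $c^{2n-1}$. By \eqref{eq:lead} again, the cocycle
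\[\rho\mapsto f(\rho)\cdot\rho\theta(g)\cdot\theta(g)^{-1}\]
takes values in $\theta(c^{2n-2}H_S)\subseteq\theta(c^{n+1}H_S)$. We iterate. The product of the resulting units $1+s(g)$ converges, so $f$ is a coboundary.

By Lemma \ref{le:tors}(i) there is a nontrivial homomorphism $\Delta\to D_{\bar k}$. Its values lie in $\theta(c^3H_S)$, so it is a coboundary in $P_S$. By Proposition \ref{prop:obs}, $i_*$ is not surjective.
\end{proof}

\begin{Prop}
If $\Lambda$ is a finitely generated $O$-module and $H$ has torsion, then $i_*$ fails to be surjective for some totally ramified cyclic extension of degree $p$ of discrete valuation rings finite over $O$.
\end{Prop}

\begin{proof}
After a finite extension of $O$ we may assume that $O$ contains a primitive $p$th root of unity $\zeta$. Put $\lambda=\zeta-1$. The module $H$ has a direct summand $O/\varpi^r$ with $r\ge1$. So there are an element $y\in\Lambda$ and an $O$-linear trace $\ell:\Lambda\to O/\varpi^r$ with $\ell(y)=1$ and $\varpi^ry\in[\Lambda,\Lambda]\cap J$. This intersection equals $[\Lambda,J]$. Indeed, $\Lambda$ is the sum of $J$ and the image of $\Sigma$, and $[\Sigma,\Sigma]\cap\varpi\Sigma=[\Sigma,\varpi\Sigma]$.

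Next, $\Lambda$ is a quotient of an $O$-algebra $\Omega$ which is free of finite rank. To see this, let $\varpi^n$ kill the torsion ideal $\mathfrak t$ of $\Lambda$. Then $\Lambda$ is the fibre product of $\Lambda/\mathfrak t$ and $\Lambda/\varpi^n$ over their common quotient. In this fibre product, replace the finite ring $\Lambda/\varpi^n$ by the $O$-algebra of its multiplicative monoid.

Let $\mathfrak r$ be the radical of $\Omega$, and choose $N\geq1$ with $\mathfrak r^N\subseteq\varpi\Omega$. Lift $y$ to $\Omega$. As $\mathfrak r$ maps onto $J$, we can write
\[\varpi^ry=\sum[a_i,b_i]+w,\qquad a_i\in\Omega,\quad b_i,w\in\mathfrak r,\]
where $w$ maps to $0$ in $\Lambda$. Let $M\ge4N$ be a power of $p$ divisible by $\varpi^r$, and put
\[\pi=\varpi^{1/M},\qquad S=O[\pi],\qquad R=O[\pi^p],\qquad a=\varpi^r/\pi.\]
The Galois group of $S/R$ has a generator $\sigma$ with $\sigma a=\zeta a$. Let $\mathrm{AH}(X)=\exp(\sum_{n\ge0}X^{p^n}/p^n)\in\Z_p[[X]]$ be the Artin--Hasse series. We claim that the class of $u=\mathrm{AH}(ay)$ in $K_1(\Lambda_S)$ is invariant and does not come from $K_1(\Lambda_R)$.

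\emph{The class is invariant.} We have $\sigma u=E(ay)u$, where
\[E(X)=\exp(\lambda X)\in1+\lambda XO[[X]].\]
Consider the ring $\Omega'=\sum_{n\ge0}\pi^{-2n}\mathfrak r^n\Omega_S$ inside $\Omega_S[1/p]$. It satisfies $\pi^{2N}\Omega'\subseteq\Omega_S$, so it is finite over $S$. Let $F$ be the completed free $S$-algebra on variables $\mathsf a_i$ of degree $0$ and $\mathsf b_i,\mathsf w$ of degree $1$. Its commutator quotient is free in each degree, on the cyclic words. Map $F$ to $\Omega'$ by
\[\mathsf a_i\mapsto a_i,\qquad\mathsf b_i\mapsto b_i/\pi,\qquad\mathsf w\mapsto w/\pi.\]
This is well defined, since $F_n$ maps into $\pi^n\Omega'$. The element $\mathsf z=\sum[\mathsf a_i,\mathsf b_i]+\mathsf w$ maps to $ay$, and
\[\delta\big(E(\mathsf z)E(\mathsf w)^{-1}\big)=\lambda\tau(\mathsf z-\mathsf w)=0.\]
Lemma \ref{le:free} therefore gives
\[E(ay)=\prod_j\langle\xi_j,\lambda c_j\rangle\cdot E(w/\pi),\]
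where $\xi_j,c_j\in\Omega'$ and one of the two lies in $\pi\Omega'$. Since $\pi^{4N}$ divides $\lambda$, we have
\[\langle\xi_j,\lambda c_j\rangle=\langle\pi^{2N}\xi_j,\lambda\pi^{-2N}c_j\rangle\in V(\Omega_S,\pi\Omega_S).\]
Moreover $E(w/\pi)\in1+w\lambda\pi^{-1}\Omega'\subseteq1+w\Omega_S$, so this factor maps to $1$ in $\Lambda_S$. Hence $E(ay)$ is trivial in $K_1(\Lambda_S)$.

\emph{The class does not descend.} As $\varpi^r$ divides $M$, the derivation $d/d\pi$ is well defined on
\[S/\varpi^r=(O/\varpi^r)[\pi]/(\pi^M-\varpi)=\bigoplus_{i=0}^{p-1}\pi^i(R/\varpi^r).\]
Together with $\ell$ it defines a logarithmic derivative $\delta:K_1(\Lambda_S)\to S/\varpi^r$. This maps the image of $K_1(\Lambda_R)$ into the summand $i=p-1$. Modulo $\varpi^r$ we have $u=1+\pi^{Mr-1}y$, so $\delta(u)=-\pi^{Mr-2}$. This is a nonzero element of the summand $i=p-2$.
\end{proof}

The proof of Theorem \ref{th:wild} is complete.

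\subsection{The two parts combined.}

Let $R$ be the ring of integers of a finite extension of $O[1/p]$. Let $\tilde R$ be its completed maximal unramified extension, with Frobenius $\varphi_R$. Let $L$ be a Galois extension of $R[1/p]$ with group $\Delta$ and finite inertia group $I$. Let $S$ be the completed ring of integers of $L$, and let $k$ be its residue field.

\begin{Th}\label{th:main}
Let $\Lambda$ be an adic $O$-algebra. Assume that $p\nmid|I|$, or that $\Lambda$ satisfies condition (a) of Theorem \ref{th:wild}. Then the outer terms of the exact sequence
\[1\to K\to K_1(\Lambda_R)\xrightarrow{i_*}K_1(\Lambda_S)^\Delta\to C\to1\]
are as follows.
\begin{enumerate}
\item If $f=[\Delta:I]$ is finite, then
\[K\cong\rH^1(\Delta/I,Y),\qquad C\cong\rH^2(\Delta/I,Y),\]
where $Y=\varprojlim_mK_2(\tilde R\otimes_O\Lambda/J^m)^{\varphi_R^f}$. Both groups are killed by the $p$-part of $f$. In particular $i_*$ is bijective if $p\nmid f$.
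\item If $k$ is $p$-closed, then $C=1$ and $K\cong B(\Lambda_R)$, formed over the base ring $R$.
\end{enumerate}
\end{Th}

\begin{proof}
First, $K_1(\Lambda_{S^I})\cong K_1(\Lambda_S)^I$. Under (a) this is Theorem \ref{th:wild}. If $p\nmid|I|$, it follows from Theorem \ref{th:fin}(iv) and Proposition \ref{prop:cont}. The proposition applies because $S$ and $S^I$ are completed unramified extensions of finite extensions of $O$.

We may thus assume that $I=1$, and then that $R=O$ and $S=O_k$. In case (1), take the inverse limit of Theorem \ref{th:fin}(ii) for the rings $\Lambda/J^m$. All modules involved are finite, so the limit is exact and commutes with the cohomology of $\Delta$. The groups $K$ and $C$ are then pro-$p$-groups killed by $f$. In case (2), Theorem \ref{th:fin}(iii) and Proposition \ref{prop:cont} embed $K_1(\Lambda_S)^\Delta$ into $K_1(\tL)^\varphi$, and Theorem \ref{th:FK} finishes the proof.
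\end{proof}

\begin{Rm}
If $p\nmid|I|$, the same proof gives the theorem for the groups $\varprojlim_mK_n(S\otimes\Lambda/J^m)$ for every $n\ge1$, with $K_{n+1}$ in place of $K_2$. The uncompleted ring of integers of an arbitrary infinite Galois extension is covered by the direct limit of (1) over the finite subextensions.
\end{Rm}

\section{The case of Iwasawa algebras, and two counterexamples.}

We now show that Theorem \ref{th:main} applies to Iwasawa algebras with no restriction on the ramification, and we recover the term $SK_1$ of \cite{IV}.

\begin{Cr}\label{cr:Iw}
Let $\mathcal G$ be a profinite group with a topologically finitely generated open normal pro-$p$-subgroup, for instance a compact $p$-adic Lie group. For every prime $p$, the $\Z_p$-algebra $\Lambda=\Z_p[[\mathcal G]]$ satisfies (a). Moreover $B(\Lambda_R)=\varprojlim_USK_1(R[\mathcal G/U])$, where $U$ runs through the open normal subgroups.
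\end{Cr}

\begin{proof}
The ring $\Lambda$ is adic \cite[1.4.2]{FK}. The module $H$ is the inverse limit of the free $\Z_p$-modules on the conjugacy classes of the groups $\mathcal G/U$, so it is torsion free. This gives (a) for odd $p$.

Let $p=2$, let $U$ be a pro-$2$-group, and put $G=\mathcal G/U$. The rings $\tL$ and $\tO[G]$ have the same semisimple quotient. In an irreducible representation $\chi$ of $G$, the unit $1-2\varepsilon_i$ has determinant $(-1)^{d_{\chi i}}$, where $(d_{\chi i})$ is the decomposition matrix. The decomposition map is surjective \cite[Thm.\ 33]{Se}, so the columns of this matrix are independent modulo $2$. Now Lemma \ref{le:tors}(ii) gives (a).

For finite $G$, the kernel of $K_1(R[G])\to K_1(\tilde R[G])$ is contained in $SK_1(R[G])$. The two are equal, because $SK_1$ vanishes over the maximal unramified extension of $R$ \cite[Cor.\ 2.44]{IV}. Proposition \ref{prop:cont} allows us to pass to the limit over $U$.
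\end{proof}

\begin{Rm}
For other orders $B$ and $SK_1$ can differ. The maximal order of a non-commutative $p$-adic division algebra has nontrivial $SK_1$ of order prime to $p$ \cite{Ol}, whereas $B$ is always a pro-$p$-group.
\end{Rm}

The next example shows that the bound $e<p-1$ in Theorem \ref{th:wild} is sharp for every $p$.

\begin{Ex}\label{ex:twist}
Let $O=\Z_p[\zeta]$, with $\zeta$ of order $p$. Let $G$ be a central extension of $\F_p^4$ by $\bigwedge^2\F_p^4$ whose commutator map is the exterior product. For a basis $v_1,\dots,v_4$ put $z=v_1\wedge v_2+v_3\wedge v_4$, and let $\Lambda=O[G]/(z-\zeta)$.

No nontrivial power of $z$ is a commutator. So the group generated by $z$ permutes the conjugacy classes of $G$ freely, and $H$ is $O$-free with $\tau(1)$ as part of a basis. By \eqref{eq:lead} the scalar $\zeta$ has order $p$ in $P_{\tO}$. It is trivial in $K_1(\tL)$, because $z\in[G,G]$. Hence $D(\Lambda)$ has torsion, and (c) fails by Lemma \ref{le:D}.
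\end{Ex}

Finally, one might hope that (c) implies (a) for all adic rings. The completed quantum plane disproves this. We do not know a criterion for (c) alone when $\Lambda$ is not a finitely generated $O$-module.

\begin{Prop}\label{prop:plane}
Let $O=\Z_p$, $q=1+p$ and $\Lambda=\Z_p\langle\!\langle x,y\rangle\!\rangle/(yx-qxy)$. Then $\Lambda$ satisfies (c), although $H(\Lambda)$ has torsion.
\end{Prop}

\begin{proof}
For any commutative ring $S$ with a unit $q$, let $Q=\prod_{i,j\ge0}Sx^iy^j$ with $yx=qxy$, and let $Q_+$ be the ideal of series without constant term. Put $\W(S)=1+tS[[t]]$ and $(\kappa f)(t)=f(qt)/f(t)$. Enumerate the pairs $\rho=(i,j)$ of coprime non-negative integers, and put $m_\rho=x^iy^j$. Let $\W_\rho(S)$ be $\W(S)$ if $ij=0$, and $\W(S)/\kappa\W(S)$ otherwise. By induction on the degree, every $u\in1+Q_+$ is uniquely an ordered product $\prod_\rho f_\rho(m_\rho)$ with $f_\rho\in\W(S)$. This defines a surjective map
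\[\beta:1+Q_+\to\prod_\rho\W_\rho(S).\]

We claim that $\beta$ is a homomorphism which kills $V(Q,Q_+)$. By functoriality we may assume that $q$ is an indeterminate and that $S$ is a polynomial ring over $\Z[q^{\pm1}]$. Two monomials whose bidegrees add up to $n\rho$ commute up to a power of $q^n$, and they commute if $ij=0$. So the coefficient of $m_\rho^n$, taken modulo $q^n-1$ if $ij\ne0$, is a trace. Its logarithmic derivative sends $u$ to $(i+j)w_n(f_\rho)$, where $tf'/f=\sum w_n(f)t^n$. The ring $S/(q^n-1)$ has no $\Z$-torsion. It therefore suffices to show that $f\in\kappa\W(S)$ if $q^n-1$ divides $w_n(f)$ for all $n$.

For a prime $l$, let $\phi_l$ raise $q$ and all variables to the $l$th power. By Dwork's lemma \cite[Lemma 1.1]{He2}, a sequence $(w_n)$ comes from $\W(S)$ if and only if $w_{ln}\equiv\phi_l(w_n)$ modulo $l^{v_l(n)+1}$ for all $l$ and $n$. Now $\phi_l(q^n-1)=q^{ln}-1$ is not a zero divisor modulo any power of $l$. So the sequence $w_n(f)/(q^n-1)$ inherits these congruences, and it comes from some $g\in\W(S)$. Then $f=\kappa g$, and the claim is proved.

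Now let $S$ be as in (c) and $q=1+p$, so that $Q=\Lambda_S$. Put $F=S\langle\!\langle x,y\rangle\!\rangle$, and let $ij\ne0$. Write $m_\rho=xm'$ in $F$. For $f\in\W(S)$ the element $f(m'x)f(xm')^{-1}$ lies in $V(F,F_+)$, and it maps to $f(q^jm_\rho)f(m_\rho)^{-1}$. Moving the last $y$ instead gives $f(q^im_\rho)f(m_\rho)^{-1}$. As $i$ and $j$ are coprime, $(\kappa f)(m_\rho)$ lifts to an element of $V(F,F_+)$ that agrees with $1$ in degrees $<i+j$. Since $V(F,F_+)$ is closed by Lemma \ref{le:free}, it follows that $\ker\beta=V(Q,Q_+)$. Hence, naturally in $S$,
\[K_1(\Lambda_S)\cong S^\times\times\prod_\rho\W_\rho(S).\]

The map $\kappa$ is injective, since $q$ is not a root of unity. The group $\W(S)$ is a product of copies of the $p$-typical Witt vectors of $S$. So $\rH^1(\Delta,\W(S))=0$, by the conjecture of Hesselholt proved by Hogadi and Pisolkar \cite{HP}. Therefore $\W_\rho(S)^\Delta=\W_\rho(S^\Delta)$ for all $\rho$, which proves (c).

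Finally, $p\,xy=[y,x]$, and the coefficient of $xy$ modulo $p$ is a trace. So $\tau(xy)$ has order $p$ in $H(\Lambda)$.
\end{proof}

\begin{thebibliography}{DKNP}

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BV]{BV} T. Bouganis, O. Venjakob, \emph{On the non-commutative Main Conjecture for elliptic curves with complex multiplication}, arXiv:1006.1490.

\bibitem[Br]{Br} A. Brumer, \emph{Pseudocompact algebras, profinite groups and class formations}, J. Algebra 4 (1966).

\bibitem[CPT1]{CPT1} T. Chinburg, G. Pappas, M. J. Taylor, \emph{$K_1$ of a $p$-adic group ring I. The determinantal image}, arXiv:0904.2563.

\bibitem[CPT2]{CPT2} T. Chinburg, G. Pappas, M. J. Taylor, \emph{$K_1$ of a $p$-adic group ring II. The determinantal kernel $SK_1$}, arXiv:1303.5337.

\bibitem[CG]{CG} J. Coates, R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).

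\bibitem[DKNP]{DKNP} E. Dotto, A. Krause, T. Nikolaus, I. Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, arXiv:2002.01538.

\bibitem[DGM]{DGM} B. I. Dundas, T. G. Goodwillie, R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[FK]{FK} T. Fukaya, K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, 219 (2006).

\bibitem[GJJ]{GJJ} J. Garc\'ia-Rodr\'iguez, A. Jaikin-Zapirain, U. Jezernik, \emph{Units of group rings, the Bogomolov multiplier, and the fake degree conjecture}, arXiv:1502.03242.

\bibitem[GH1]{GH1} T. Geisser, L. Hesselholt, \emph{Topological cyclic homology of schemes}, Proc. Sympos. Pure Math. 67 (1999).

\bibitem[GH2]{GH2} T. Geisser, L. Hesselholt, \emph{On the relative and bi-relative algebraic $K$-theory of rings of finite characteristic}, J. Amer. Math. Soc. 24 (2011).

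\bibitem[Gr]{Gr} M. J. Greenberg, \emph{Schemata over local rings}, Ann. of Math. 73 (1961).

\bibitem[He1]{He1} L. Hesselholt, \emph{Witt vectors of non-commutative rings and topological cyclic homology}, Acta Math. 178 (1997); correction, Acta Math. 195 (2005).

\bibitem[He2]{He2} L. Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. 214 (2015).

\bibitem[HP]{HP} A. Hogadi, S. Pisolkar, \emph{On cohomology of Witt vectors of algebraic integers and a conjecture of Hesselholt}, arXiv:1011.3350; J. Number Theory 131 (2011).

\bibitem[IV]{IV} D. Izychev, O. Venjakob, \emph{Galois invariants of $K_1$-groups of Iwasawa algebras}, arXiv:1006.5357.

\bibitem[NS]{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ol]{Ol} R. Oliver, \emph{Whitehead groups of finite groups}, Cambridge Univ. Press, 1988.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

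\bibitem[SV]{SV} P. Schneider, O. Venjakob, \emph{A splitting for $K_1$ of completed group rings}, arXiv:1006.1493.

\bibitem[Se]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Sn]{Sn} V. Snaith, \emph{Galois descent of determinants in the ramified case}, arXiv:1011.0080.

\bibitem[Ta]{Ta} M. J. Taylor, \emph{Classgroups of group rings}, Cambridge Univ. Press, 1984.

\bibitem[We]{We} C. Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
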